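\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Dim}{\operatorname{Dim}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\uh}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}{\sc Lemma}
\newtheorem{definition}{\sc Definition}
\newtheorem{remark}{\sc Remark}
\newtheorem{example}{\sc Example}
\newtheorem{claim}{\sc Claim}
\newenvironment{pf}[1][]{\par\smallskip\noindent{\em Proof#1.} }{\hspace*{\fill}$\Box$\par\smallskip}

\title{Strong Dimension of Individual Points on Lines and
Hypersurfaces Using Rate Distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The effective dimension and the effective strong dimension of a point are
the lower and upper growth rates of its algorithmic rate-distortion function
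for Euclidean distortion. Lutz conjectured, and Stull proved, that the
effective dimensions of the points of a planar line always fill a unit
interval. Stull left the strong dimension as an open problem. We prove that
the strong dimensions of the points of every planar line also fill a unit
interval. We locate this interval, and find that its position is not
determined by the dimension and the strong dimension of the line. More
generally, the strong dimensions on every $C^\infty$ hypersurface in
$\R^{k+1}$ fill an interval of length $k$, and no finite order of smoothness
suffices. To this end we construct points whose rate-distortion curves have
a prescribed shape, and we convert the information that points carry about a
surface into a short description of the surface.
\end{abstract}

\section{Introduction}

A point of Euclidean space can be communicated only approximately. The number
of bits needed to describe it within distance $2^{-r}$, as a function of $r$,
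is its rate-distortion curve. The `dimension' of the point is the lower limit
of the number of bits per digit of precision, and the `strong dimension' is
the upper limit. They are the pointwise counterparts of Hausdorff dimension
and packing dimension. The values they take on a geometric object form the
`spectrum' and the `strong spectrum' of that object.

A point moving on a line has one degree of freedom, so one expects both
spectra to contain a unit interval. For the strong spectrum the obstacle is
this. To give a point strong dimension $s$ we must keep its curve below the
line of slope $s$ at all large precisions, and also touch that line infinitely
often. We control the abscissa but not the ordinate. The ordinate may withhold
information about the line for a long time, and then release it faster than we
can afford. We show how to remove this obstacle.

The facts on Kolmogorov complexity that we need are collected in
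Appendix~\ref{app.kc}. Appendix~\ref{app.overlap} states the one external
geometric estimate that we use and derives a counting lemma from it. The
theorems are proved in Appendix~\ref{app.proofs}.

\subsection{Related Work}

Effective dimension is due to J.~Lutz \cite{Lu03}, and strong dimension to
Athreya, Hitchcock, Lutz, and Mayordomo \cite{AHLM07}. We use their
characterizations by Kolmogorov complexity \cite{Ma02,AHLM07,LM08}.

J.~Lutz conjectured that the spectrum of every planar line contains a unit
interval. After partial results of Turetsky \cite{Tu11} and of N.~Lutz and
Stull \cite{LS20,LS17}, Stull \cite{St22} proved that the spectrum of the line
with slope $a$ and intercept $b$ contains $[\theta,1+\theta]$, where
$\theta=\min\{1,\dim(a,b)\}$. In the last section of \cite{St22} he poses the
problem of the strong spectrum of planar lines, remarks that it needs new
ideas, and also asks about graphs of polynomials. Koul and Nandakumar
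\cite{KN26} showed that the spectrum of a polynomial curve has at least two
elements, and contains a unit interval when the coefficients have dimension at
most one. All these theorems concern the lower limit. We know of no earlier
theorem that gives a unit interval in the strong spectrum of every planar line.

Our method has parallels in the rate-distortion theory of individual data of
Vereshchagin and Vit\'anyi \cite{VV10}. Their Theorem~1 realizes a prescribed
rate-distortion curve of length $n$ by working in segments of length
$\sqrt{n\log n}$. Their Theorem~2 turns small mutual information into small
complexity: the candidates are enumerated, a few are marked online, and the
desired object is described by its index. We use their segment length, and
a similar online marking with a different rule.

The idea of writing information about a line into the abscissa is Stull's
\cite{St22}, who inserts digits of the slope. We insert, segment by segment,
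just the information that the ordinate has failed to supply. The left end of
our interval is a pointwise analogue of the packing dimension profile of
Falconer and Howroyd \cite{FH97}. The geometric input is an estimate of Zahl
\cite{Za23}; for straight lines it is of the classical type due to C\'ordoba
\cite{Co77}.

\subsection{Results}

Theorem~\ref{th.shape} constructs a point on a hypersurface whose
rate-distortion curve rises with slope exactly one, and which at the end of
the rise contains a prescribed object. Theorem~\ref{th.char} shows that if all
points on the graph of a polynomial are cheap to describe, then so is some
distortion ball around the polynomial.

These are the tools for the main results. In Theorem~\ref{th.smooth} we prove
that the strong spectrum of every $C^\infty$ hypersurface in $\R^{k+1}$
contains an interval of length $k$. For the graph of a polynomial $p$,
Theorem~\ref{th.poly} identifies a closed interval $[H(p),k+H(p)]$ with an
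explicit $H(p)$. Its simplest case is the strong dimension version of Lutz's
conjecture for all planar lines. Finally, Theorem~\ref{th.rough} gives, for
every finite $\alpha$, a $C^\alpha$ plane curve whose strong spectrum contains
no unit interval. We do not treat codimension greater than one.

\section{Preliminaries}

\subsection{Points and Cubes}

Distances are taken in the maximum norm, and logarithms are binary. For a real
vector $z$ and an integer $r\ge0$, let $z\uh r$ be the integer vector
$\lfloor 2^rz\rfloor$, rounded coordinatewise. A {\em cube of level $r$} is a
set $v+[0,2^{-r})^k\subseteq[0,1)^k$ with {\em corner} $v\in2^{-r}\Z^k$.
Corners of cubes are called {\em dyadic} points; they are finite objects. A
polynomial in $k$ variables of degree at most $d$ is identified with its
vector of coefficients. Thus $p\uh t$ names a ball of diameter $2^{-t}$
containing the polynomial $p$.

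\subsection{Dimension Vocabulary}

We write $C$ for plain Kolmogorov complexity.

\begin{definition}\rm
The {\em rate-distortion curve} of a real vector $z$ is $C_r(z)=C(z\uh r)$.
Its {\em dimension} and {\em strong dimension} are
\[
\dim z=\liminf_{r\to\infty}\frac{C_r(z)}r,\qquad
\Dim z=\limsup_{r\to\infty}\frac{C_r(z)}r .
\]
The {\em strong spectrum} of a set $S$ is $\Sp(S)=\{\Dim z:z\in S\}$.
\end{definition}

Up to $O(\log r)$, the value $C_r(z)$ is the least complexity of a rational
point within $2^{-r}$ of $z$. Invertible affine maps with rational
coefficients preserve both dimensions.

\subsection{Graphs}

After such a map, every nonempty $C^\infty$ hypersurface in $\R^{k+1}$
contains the graph $\Gamma$ over $[0,1]^k$ of a real function $F$ that is
$C^\infty$ in a neighborhood of $[0,1]^k$. We fix such an $F$, with $k\ge1$.
No computability of $F$ is assumed. We abbreviate
\[
c_r(x)=C_r(x,F(x)).
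\]

\subsection{Use of the Big O Term}

The constants in $O(\cdot)$ may depend on $F$, on $k$, and on parameters that
have been declared fixed. They never depend on a precision or on a variable
point. A term $O(\log r)$ includes an additive constant.

\section{Shapes}

We begin with the elementary constraints on the curves $c_r(x)$.

\begin{lemma}\label{lem.basic}
Let $x,x'\in[0,1]^k$ and $r\le r'$.

{\rm (i)} If $|x-x'|\le2^{-r}$, then $|c_r(x)-c_r(x')|=O(1)$.

{\rm (ii)} $-O(\log r')\le c_{r'}(x)-c_r(x)\le(k+1)(r'-r)+O(\log r')$.

{\rm (iii)} If $x\in2^{-r}\Z^k$, then $c_{r'}(x)\le c_r(x)+r'-r+O(\log r')$.
\end{lemma}

\begin{pf}
Since $F$ is Lipschitz, the two integer vectors in (i) differ by a bounded
vector. For (ii), truncate in one direction and supply the missing digits in
the other. In (iii) only the digits of the last coordinate are missing.
\end{pf}

By (iii), when we pad the abscissa with zeros the curve rises with some slope
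between $0$ and $1$ that we cannot choose. The next theorem fills the
difference with information from a given object $T$, until all of $T$ has been
sent.

\begin{theorem}\label{th.shape}
Let $\Delta=\lceil\sqrt{n\log n}\,\rceil\le t\le n$, and let $P$ be a cube of
level $t$ with corner $y$. Let $T$ be a finite object such that

{\rm (a)} $C(y\mid T)=O(\log n)$;

{\rm (b)} $C\big((x,F(x))\uh r\mid x,T\big)=O(\log n)$ for all $r\le n$ and
$x\in P\cap2^{-n}\Z^k$;

{\rm (c)} $C(T)=c_t(y)+n-t+O(\log n)$.

\noindent
Then there is a $y'\in P\cap2^{-n}\Z^k$ with $C(y'\mid T)=O(\Delta)$ and
\[
c_r(y')=c_t(y)+r-t+O(\Delta)\qquad(t\le r\le n).
\]
The constants in the conclusion depend only on $F$ and on those in
{\rm (a)--(c)}.
\end{theorem}

\begin{remark}\rm
At precision $n$ the point $(y',F(y'))$ is simple given $T$ and has the
complexity of $T$. So it contains $T$, up to $O(\Delta)$ bits. In our
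application $T$ includes a description of the surface at precision $n$. The
ordinate then has nothing left over from earlier precisions to release later.
\end{remark}

\section{Characterization}

The rate at which the ordinate can reveal a polynomial is governed by the
following function.

\begin{definition}\rm
For a polynomial $p$ let
\[
h_p(r)=\min_{0\le t\le r}\{C_t(p)+r-t\},\qquad
H(p)=\limsup_{r\to\infty}\frac{h_p(r)}r .
\]
\end{definition}

Taking $t=0$ shows that $0\le H(p)\le1$. Directly from the definition,
\begin{equation}\label{eq.queue}
h_p(r+1)=\min\{h_p(r)+1,\;C_{r+1}(p)\}.
\end{equation}
Thus $h_p(r)$ is the output, by time $r$, of a channel that carries one bit
per step and is fed with the information in $p$.

\begin{lemma}\label{lem.upper}
Fix $p$. For all $x$ in a fixed bounded set,
$C_r(x,p(x))\le kr+h_p(r)+O(\log r)$.
\end{lemma}

\begin{pf}
From $x\uh r$ and $p\uh t$ we obtain $p(x)$ within $O(2^{-t})$. Another
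$r-t+O(1)$ bits determine $p(x)\uh r$.
\end{pf}

The converse holds for the most complex point of the graph, uniformly in $p$.

\begin{theorem}\label{th.char}
Fix integers $k,d,B\ge1$ and a real $\gamma>0$. The following holds for all
large $r$. Let $p$ be a polynomial in $k$ variables of degree at most $d$ with
coefficients in $[-B,B]$, and let $\ell\ge0$ be an integer. If
$C_r(\xi,p(\xi))\le kr+\ell$ for every $\xi\in[0,1)^k$, then
$h_p(r)\le\ell+\gamma r$.
\end{theorem}

A typical point spends $kr$ bits on its abscissa, so $\ell$ bounds the
information that it has about $p$. The theorem produces a ball of diameter
$2^{-t}$ around $p$ whose complexity is at most about $\ell-(r-t)$.

\section{Spectra}

\begin{definition}\rm
For a cube $Q$ let
\[
D(Q)=\limsup_{r\to\infty}\frac1r\max_{x\in Q}c_r(x),\qquad
D^-(Q)=\inf_{Q'\subseteq Q}D(Q'),
\]
where $Q'$ ranges over cubes.
\end{definition}

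By counting, $k\le D^-(Q)\le D(Q)\le k+1$.

To apply Theorem~\ref{th.char} to $F$ we look at $F$ through a small window.
Let $W$ be a cube of level $m$ with corner $v$. Denote by $p_{W,d}$ the Taylor
polynomial of degree $d$, at $0$, of the function $\xi\mapsto F(v+2^{-m}\xi)$.
For fixed $d$ its coefficients are bounded independently of $W$, and
\begin{equation}\label{eq.taylor}
|F(v+2^{-m}\xi)-p_{W,d}(\xi)|=O(2^{-(d+1)m})\qquad(\xi\in[0,1]^k).
\end{equation}

\begin{lemma}\label{lem.window}
Fix a cube $Q$, an integer $d\ge1$, and $\gamma>0$. Put $H=D(Q)-k$. For all
large $m$ and every cube $W\subseteq Q$ of level $m$, the polynomial
$p=p_{W,d}$ satisfies:

{\rm (i)} $h_p(r)\le(H+\gamma)r+km$ for $m\le r\le dm$;

{\rm (ii)} $C\big((x,F(x))\uh r\mid x,\,p\uh t\big)\le r-t+O(\log m)$ for all
dyadic $x\in W$ and $t\le r\le dm$.
\end{lemma}

\begin{pf}
(i) Let $x=v+2^{-m}\xi\in W$. We obtain $\xi\uh r$ from $x\uh r$ and $km$ more
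digits. By \eqref{eq.taylor}, $p(\xi)\uh r$ and $F(x)\uh r$ differ by $O(1)$.
Hence, for large $m$,
\[
C_r(\xi,p(\xi))\le c_r(x)+km+O(\log r)\le(k+H+\gamma/3)r+km .
\]
Apply Theorem~\ref{th.char} with $\gamma/3$ and
$\ell=\lceil(H+\gamma/3)r\rceil+km$.

(ii) From $x$ and $m$ we compute $\xi$. By \eqref{eq.taylor}, $p\uh t$ then
gives $F(x)$ within $O(2^{-t})$.
\end{pf}

\begin{lemma}\label{lem.dyadic}
Fix a cube $Q$ and $\gamma>0$, and put $H=D(Q)-k$. There is an $r_0$ such that
$c_r(x)\le C(x)+(H+\gamma)r$ for all $r\ge r_0$ and all dyadic $x\in Q$.
\end{lemma}

\begin{pf}
Take $d>4k/\gamma$ and $m=\lceil r/d\rceil$. Let $W$ be the cube of level $m$
containing $x$, and let $p=p_{W,d}$. By Lemma~\ref{lem.window}(ii), with $t$
attaining the minimum in $h_p(r)$, we have $c_r(x)\le C(x)+h_p(r)+O(\log r)$.
Now use Lemma~\ref{lem.window}(i) with $\gamma/2$.
\end{pf}

So dyadic points have strong dimension at most $D(Q)-k$. The main theorem
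says that the values above this one are all attained.

\begin{theorem}\label{th.smooth}
{\rm (i)} For every cube $Q$ with $D(Q)-k<D^-(Q)$ we have
$[D(Q)-k,\,D^-(Q)]\subseteq\Sp(\Gamma)$.

{\rm (ii)} For every nonempty $C^\infty$ hypersurface $S\subseteq\R^{k+1}$
there is a $D\in[k,k+1]$ with $(D-k,D]\subseteq\Sp(S)$.
\end{theorem}

\begin{theorem}\label{th.poly}
Let $S$ be the graph of a polynomial $p$ in $k$ variables with arbitrary real
coefficients. Then
\[
[H(p),\,k+H(p)]\subseteq\Sp(S)\subseteq[0,\,k+H(p)].
\]
In particular, the strong spectrum of every line in the plane contains a
closed interval of length one.
\end{theorem}

\begin{example}\rm
If $\dim p=\Dim p$, then $H(p)=\min\{1,\dim p\}$. For such a line the interval
is the one that Stull found in the ordinary spectrum. For a computable
polynomial the strong spectrum is exactly $[0,k]$, so the length $k$ cannot be
improved.
\end{example}

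\begin{example}\rm
In general we cannot just replace $\dim$ by $\Dim$ in Stull's formula. Let
$r_j$ be a computable sequence that grows very fast, and let $p(x)=ax+b$.
Suppose that $a$ and $b$ have independent random digits in the positions
$(r_j,2r_j]$ and zeros elsewhere. Then $\dim p=0$ and $\Dim p=1$. For
$r_j\le r\le r_{j+1}$ we have $h_p(r)=\min\{r-r_j,2r_j\}+o(r)$, so $H(p)=2/3$.
The largest strong dimension on this line is $5/3$. Suppose instead that
$b=0$, and that $a$ has random digits in the positions $(r_j,jr_j]$ and zeros
elsewhere. Again $\dim p=0$ and $\Dim p=1$, but now $H(p)=1$, and the strong
spectrum contains $[1,2]$.
\end{example}

\begin{remark}\rm
There can be further values below $H(p)$, and we do not classify them. For
instance, a line through the origin with random slope has $H(p)=1$ and
contains a point of strong dimension $0$.
\end{remark}

\section{Smoothness}

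The proof of Theorem~\ref{th.smooth} uses Taylor polynomials of arbitrarily
high degree. This cannot be avoided.

\begin{theorem}\label{th.rough}
For every integer $\alpha\ge1$ there is a $C^\alpha$ function on $[0,1]$ whose
graph has its strong spectrum inside $[1/(2\alpha+2),\,1]$.
\end{theorem}

\appendix

\subsection{Kolmogorov Complexity}\label{app.kc}

The complexity $C(u\mid v)$ is the length of a shortest program that computes
$u$ from $v$ on a fixed optimal machine, and $C(u)$ is the case of an empty
condition. We refer to \cite{LV08} for the following facts.

Fewer than $2^{\ell+1}$ objects have complexity at most $\ell$, and they can
be enumerated given $\ell$. An element of a set of size $M$ that is enumerated
from given parameters is described by these parameters and by $\log M+O(1)$
further bits. For objects of complexity $O(n)$, symmetry of information states
that
\[
C(u,v\mid w)=C(u\mid w)+C(v\mid u,w)+O(\log n).
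\]

Let $\pi$ be the program for $T$ given $w$ that halts first among the shortest
ones, and assume that $|\pi|=O(n)$. Then every prefix $u$ of $\pi$ satisfies
\begin{equation}\label{eq.prefix}
C(u\mid w)=|u|+O(\log n),\qquad C(u\mid T,w)=O(\log n).
\end{equation}
Indeed, a program for $u$ together with the rest of $\pi$ describes $T$, so it
cannot be much shorter than $\pi$. And $u$ is found from $T$, $w$, $|\pi|$,
and $|u|$ by running all programs of length $|\pi|$.

\subsection{Overlap of Polynomial Graphs}\label{app.overlap}

We use the following case of \cite[Theorem~1.11 and Example~1.10(i)]{Za23}.
Fix $K\ge1$, a bound on the coefficients, and $\eta>0$, and let $\delta>0$ be
small enough. Let $\mathcal F$ be a set of $M$ polynomials in one variable, of
degree at most $K$, whose coefficients obey that bound. Suppose that every
ball of radius $\varrho\ge\delta$ in $C^K([0,1])$ contains at most
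$\varrho/\delta$ of them. Let $f^\delta$ be the $\delta$-neighborhood of the
graph of $f$ over $[0,1]$. Then
\[
\Big\|\sum_{f\in\mathcal F}\chi_{f^\delta}\Big\|_{(K+1)/K}
\le\delta^{-\eta}(\delta M)^{K/(K+1)} .
\]
Each $f^\delta$ has area at least $\delta$. So H\"older's inequality gives,
for $U=\bigcup_{f\in\mathcal F}f^\delta$,
\begin{equation}\label{eq.area}
\delta M\le\delta^{-\eta(K+1)}\operatorname{area}(U).
\end{equation}

Fix $k,d,B$. A {\em grid polynomial} is a polynomial in $k$ variables of
degree at most $d$ with coefficients in $2^{-r}\Z\cap[-B,B]$. Its {\em trace}
is the set of all $(\xi,q(\xi))\uh r$, where $q$ is the polynomial and
$\xi\in2^{-r}\Z^k\cap[0,1)^k$.

\begin{lemma}\label{lem.count}
Fix $\gamma>0$ and let $r$ be large. Let $\mathcal G$ be a set of $M$ grid
polynomials such that, for every $t\le r$, at most $2^{r-t}$ of them have the
same value $q\uh t$. Then the union $E$ of their traces has at least
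$M2^{(k-\gamma)r}$ elements.
\end{lemma}

\begin{pf}
We restrict the polynomials to curves by Kronecker's substitution. For
$v\in[0,1/2)^k$ and $\tau\in[0,1]$ put
\[
g_v(\tau)=v+\tfrac12\big(\tau,\tau^{d+1},\dots,\tau^{(d+1)^{k-1}}\big)
\in[0,1)^k .
\]
The substitution sends distinct monomials of degree at most $d$ to distinct
powers of $\tau$. Hence $q\mapsto q\circ g_v$ is an injective linear map into
the polynomials of degree at most $K=d(d+1)^{k-1}$. This holds on the closed
cube of $v$'s as well. By compactness, the $C^K$ norm of $q\circ g_v$ is
comparable to the norm of the coefficients of $q$, uniformly in $v$.

Distinct grid polynomials are at distance at least $2^{-r}$. A set of diameter
at most $2^{-t}$ gives $O(1)$ values of $q\uh t$, and there are $O(1)$ values
of $q\uh0$ altogether. So there is a constant $\kappa\ge1$ such that every
ball of radius $\varrho$ in $C^K([0,1])$ contains at most
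$\max\{1,\kappa\varrho2^r\}$ of the functions $q\circ g_v$,
$q\in\mathcal G$. Therefore \eqref{eq.area} applies to these functions with
$\delta=2^{-r}/\kappa$.

For $\xi\in[0,1)^k$ let $\nu(\xi)$ be the number of elements of $E$ whose
first $k$ coordinates are $\xi\uh r$. The integral of $\nu$ is $2^{-kr}|E|$.
If $v$ is uniformly distributed, then $g_v(\tau)$ has density at most $2^k$
for each $\tau$. So we can choose $v$ with
\[
\sum_{j=0}^{2^r}\nu\big(g_v(j2^{-r})\big)=O\big(2^r\,2^{-kr}|E|\big).
\]
Every point of $U$ lies within $O(2^{-r})$ of a point $(j2^{-r},e2^{-r})$,
where $e$ is the last coordinate of an element of $E$ counted by
$\nu(g_v(j2^{-r}))$. Hence $\operatorname{area}(U)=O(2^{-r}2^{-kr}|E|)$. Now
\eqref{eq.area} with $\eta=\gamma/(2K+2)$ gives
$M=O(2^{\gamma r/2}2^{-kr}|E|)$.
\end{pf}

\subsection{Proofs of the Theorems}\label{app.proofs}

\begin{pf}[ of Theorem~\ref{th.shape}]
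Let $\lambda$ be the partial derivative $\partial_1F(y)$ rounded to $\Delta$
binary places. Since $t\ge\Delta$, we have
$|\partial_1F-\lambda|=O(2^{-\Delta})$ throughout $P$. Write $C'$ for
complexity with $(\lambda,n,t)$ added to the condition. The difference between
$C'$ and $C$ is $O(\Delta)$.

Let $I=\lfloor(n-t)/\Delta\rfloor$ and $r_i=t+i\Delta$ for $0\le i\le I$. Note
that $I\log n\le\Delta$. We construct nested cubes of levels $r_i$ with
corners $x_i$, starting from $x_0=y$. Put
\[
z_i=(x_i,F(x_i))\uh r_i,\qquad z_i^+=(x_i,F(x_i))\uh r_{i+1}.
\]

{\bf Step $i$} ($0\le i<I$). Let $a_i=C'(z_i^+\mid z_i)$. Only $\Delta$ digits
of the last coordinate are new, so $a_i\le\Delta+O(\log n)$. Let $\pi_i$ be
the first halting shortest program for $T$ given $z_i^+$ and $(\lambda,n,t)$.
Let $u_i$ be its prefix of length
\[
\min\big\{|\pi_i|,\ \max\{0,\Delta-a_i\}\big\}.
\]
Obtain $x_{i+1}$ from $x_i$ by adding $2^{-r_i}\cdot0.u_i$ to the first
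coordinate, where $0.u_i$ is read as a binary fraction. This is the corner of
a subcube of level $r_{i+1}$. {\bf End of Step}

We show that $y'=x_I$ is as required. By the mean value theorem,
\[
F(x_{i+1})=F(x_i)+\lambda\,2^{-r_i}\cdot0.u_i+O(2^{-r_{i+1}}).
\]
So, given $(\lambda,n,t)$, each of $z_{i+1}$ and $(z_i^+,u_i)$ is computable
from the other with $O(\log n)$ extra bits. Symmetry of information and
\eqref{eq.prefix} yield
\begin{equation}\label{eq.step}
C'(z_{i+1})=C'(z_i)+a_i+|u_i|+O(\log n).
\end{equation}
The increment is at most $\Delta+O(\log n)$. Summing gives
$C'(z_j)\le c_t(y)+j\Delta+O(\Delta)$ for every $j\le I$.

For the reverse inequality, call step $i$ {\em short} if $a_i+|u_i|<\Delta$.
If no step before $j$ is short, sum \eqref{eq.step} again. If a step $i<j$ is
short, then $u_i=\pi_i$. In that case $T$ is computable from $z_{i+1}$, and so
from $z_j$, with $(\lambda,n,t)$ and $O(\log n)$ extra bits. By (c),
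\[
C'(z_j)\ge C'(T)-O(\log n)\ge c_t(y)+n-t-O(\Delta)
\ge c_t(y)+j\Delta-O(\Delta).
\]
Thus $c_{r_j}(x_j)=c_t(y)+r_j-t+O(\Delta)$ for all $j$. By
Lemma~\ref{lem.basic}(i) we may replace $x_j$ by $y'$. By
Lemma~\ref{lem.basic}(ii) the formula extends to all $r\in[t,n]$.

Finally, suppose that $T$ and $(\lambda,n,t)$ are given. By (a), $O(\log n)$
bits describe $x_0$. By (b) and \eqref{eq.prefix}, $O(\log n)$ bits lead from
$x_i$ to $z_i^+$, then to $u_i$, and then to $x_{i+1}$. Hence
$C(y'\mid T)=O(\Delta+I\log n)=O(\Delta)$.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.char}]
Since $h_p(r)\le r+O(1)$, we may assume that $\ell<r$. The grid polynomial
$q_0=2^{-r}(p\uh r)$ differs from $p$ by $O(2^{-r})$ on $[0,1]^k$. So all
elements of its trace have complexity at most $kr+\ell+\kappa$, for an integer
$\kappa$ that depends only on $k,d,B$. Call a grid polynomial {\em cheap} if
its trace has this property. Given $r$ and $\ell$ we can enumerate the cheap
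polynomials without repetition, although we cannot tell when the last one has
appeared.

We mark some of them as they appear. For $t\le r$, a {\em ball of level $t$}
is a class of grid polynomials with the same value $q\uh t$. It is {\em full}
once it contains $2^{r-t}$ marked polynomials. A newly enumerated polynomial
is marked if and only if it lies in no ball that is already full.

Let $M$ be the total number of marks. No ball of level $t$ ever receives more
than $2^{r-t}$ marks, so Lemma~\ref{lem.count} applies to the marked
polynomials, with $\gamma/2$. The union of their traces has fewer than
$2^{kr+\ell+\kappa+1}$ elements. Therefore
\[
\log M\le\ell+\gamma r/2+O(1).
\]

Every cheap polynomial eventually lies in a full ball. This is clear if it is
refused a mark; if it is marked, its ball of level $r$ becomes full. So $q_0$
lies in a full ball of some level $t$, and the name of that ball is
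$q_0\uh t=p\uh t$. Balls of level $t$ are disjoint, so at most $M2^{t-r}$ of
them become full. They can be enumerated from $r,\ell,t$. Describing ours by
its index gives
\[
C_t(p)\le\log M-(r-t)+O(\log r).
\]
Hence $h_p(r)\le\log M+O(\log r)\le\ell+\gamma r$ for large $r$.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.smooth}]
Fix $Q$ and put $H=D(Q)-k$. We first produce a single peak of prescribed
height, arbitrarily close to a given dyadic point.

\begin{claim}\label{cl.peak}
Fix $s\ne1$ with $H<s<D^-(Q)$, a real $\eps>0$, and a dyadic $y\in Q$. For all
large $N$, the cube of level $N$ containing $y$ contains a dyadic $y'$ such
that $c_r(y')\le(s+\eps)r$ for every $r\ge N$, and $c_r(y')\ge(s-\eps)r$ for
some $r\ge N$.
\end{claim}

\begin{pf}
Take $N$ so large that $y$ is the corner of a cube $Q'\subseteq Q$ of level
$N$.

{\bf Case 1:} $s>1$. Since $c_N(y)\le N+O(\log N)$, for large $N$ we have
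$c_N(x)<sN$ for all $x\in Q'$. Since $D(Q')>s$, there are $x\in Q'$ and $n>N$
with $c_n(x)\ge sn$. For this $x$ take the least such $n$. Then
$c_n(x)=sn+O(\log n)$ by Lemma~\ref{lem.basic}(ii). Let $y'$ be the corner of
the cube of level $n$ containing $x$. By Lemma~\ref{lem.basic}(i) we have
$c_n(y')\ge sn-O(1)$, and $c_r(y')\le sr+O(\log r)$ for $N\le r\le n$.
Lemma~\ref{lem.basic}(iii) extends the last bound to $r>n$, because $s>1$.
This suffices for large $N$.

{\bf Case 2:} $s<1$. Fix $\gamma>0$ with $H+3\gamma<s<1-\gamma$, and let
$d=\lceil4k^2/\gamma^3\rceil$. By Lemma~\ref{lem.dyadic}, for large $N$,
\begin{equation}\label{eq.low}
c_r(y)\le(s-\gamma)r\qquad(r\ge N).
\end{equation}
Now let $m\ge N$ be large. Let $W$ be the cube of level $m$ with corner $y$,
and put $p=p_{W,d}$, $h=h_p$, and $R=\lceil km/\gamma\rceil$. By
Lemma~\ref{lem.window}(i),
\begin{equation}\label{eq.hlow}
h(r)\le(H+2\gamma)r\le(s-\gamma)r\qquad(R\le r\le dm).
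\end{equation}

{\em The position of the peak.} Choose $n$ such that $n-1$ maximizes
$h(r)-sr$ over the integers $r\in[R,dm]$. Comparison with $r=R$ and
\eqref{eq.hlow} give $-\gamma(n-1)\ge-R$. Hence
\begin{equation}\label{eq.n}
m/\gamma\le n\le3km/\gamma^2\le dm .
\end{equation}
By maximality $h(n)\le h(n-1)+s<h(n-1)+1$, so \eqref{eq.queue} shows that
$h(n)=C_n(p)$. Consequently, for $r\ge n$, the minimum defining $h(r)$ is
attained at some index in $[n,r]$. Also
$h(n-1)\le C_{n-1}(p)\le C_n(p)+O(1)$, so maximality gives
\begin{equation}\label{eq.future}
h(r)\le C_n(p)+s(r-n)+O(1)\qquad(n\le r\le dm).
\end{equation}

{\em The object to be sent.} By \eqref{eq.hlow} we have $C_n(p)=h(n)\le sn$.
Choose a string $\rho$ of length $\lfloor sn\rfloor-C_n(p)$ with
$C(\rho\mid p\uh n)\ge|\rho|$, and let $T=(p\uh n,\rho)$. By symmetry of
information, $C(T)=sn+O(\log n)$.

{\em The start of the rise.} Consider $c_t(y)+n-t$ for $m\le t\le n$. At $t=m$
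it is at least $(1-\gamma)n>sn$, by \eqref{eq.n}. At $t=n$ it is less than
$sn$, by \eqref{eq.low}. Consecutive values differ by $O(\log n)$. So there is
a $t\in[m,n]$ with
\[
c_t(y)+n-t=sn+O(\log n).
\]

We apply Theorem~\ref{th.shape} to the cube of level $t$ with corner $y$. By
\eqref{eq.n} we have $\Delta=o(m)$, so $\Delta\le t$. Condition (a) holds since
$y$ is fixed. Condition (b) follows from Lemma~\ref{lem.window}(ii), because
$T$ determines $p\uh r$ for $r\le n$. Condition (c) is the choice of $t$. Let
$y'$ be the resulting point. We examine four ranges of $r$.

For $N\le r\le t$, Lemma~\ref{lem.basic}(i) and \eqref{eq.low} give
$c_r(y')\le(s-\gamma)r+O(1)$. This is at most $sr$ when $N$ is large.

For $t\le r\le n$ we have
\[
c_r(y')=sn-(n-r)+O(\Delta)\le sr+O(\Delta).
\]
In particular $c_n(y')=sn+O(\Delta)$, which is the peak.

For $n\le r\le dm$, let $t'\in[n,r]$ attain the minimum in $h(r)$. We describe
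$p\uh t'$ and $\rho$, and thereby $T$. Next we describe $y'$ in $O(\Delta)$
bits. Then we obtain $(y',F(y'))\uh r$ from Lemma~\ref{lem.window}(ii). By
\eqref{eq.future},
\[
c_r(y')\le C_{t'}(p)+|\rho|+r-t'+O(\Delta)=h(r)+|\rho|+O(\Delta)
\le sr+O(\Delta).
\]

For $r>dm$, the choice of $d$ and \eqref{eq.n} give
$C(y')\le kn+O(\log n)\le\gamma dm$. So Lemma~\ref{lem.dyadic} yields
$c_r(y')\le(H+2\gamma)r\le sr$.

In the two middle ranges $r\ge m$, and $\Delta=o(m)$. Hence the error terms
are below $\eps r$ when $m$ is large. The claim is proved.
\end{pf}

(i) Let $s\in[H,D^-(Q)]$. Choose $s_j\to s$ with $H<s_j<D^-(Q)$ and
$s_j\ne1$. Let $y_0$ be the corner of $Q$. For $j=1,2,\dots$ apply
Claim~\ref{cl.peak} to $s_j$, $\eps=1/j$, and $y_{j-1}$, with a large $N_j$.
This gives a point $y_j\in Q$ and a precision $n_j\ge N_j$ at which it peaks.
We take $N_{j+1}>n_j$.

The points $y_j$ converge to some $x\in[0,1]^k$, and
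$|x-y_j|\le2^{-N_{j+1}}$. By Lemma~\ref{lem.basic}(i),
$c_r(x)=c_r(y_j)+O(1)$ for $r\le N_{j+1}$. Therefore
\[
c_r(x)\le(s_j+1/j)r+O(1)\quad(N_j\le r\le N_{j+1}),\qquad
c_{n_j}(x)\ge(s_j-1/j)n_j-O(1).
\]
It follows that $\Dim(x,F(x))=s$.

(ii) We may assume that $S$ contains $\Gamma$. Let $D$ be the infimum of
$D(Q)$ over all cubes. For $0<\eta<1$ choose $Q$ with $D(Q)<D+\eta$. Since
$D^-(Q)\ge D$, Item (i) gives $[D+\eta-k,D]\subseteq\Sp(S)$. Let $\eta\to0$.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.poly}]
Take $F=p$. Lemma~\ref{lem.upper} shows that every point of $S$ has strong
dimension at most $k+H(p)$, and that $D(Q)\le k+H(p)$ for every cube $Q$.

Conversely, fix a cube $Q$ of level $m$ with corner $v$, and let
$q(\xi)=p(v+2^{-m}\xi)$. The coefficients of $p$ and $q$ are related by a
fixed invertible rational linear map, so $H(q)=H(p)$. For every $\gamma>0$ and
all large $r$ we have $C_r(\xi,q(\xi))\le(D(Q)+\gamma)r$ on $[0,1)^k$. By
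Theorem~\ref{th.char}, $H(q)\le D(Q)-k+2\gamma$. Hence $D(Q)=k+H(p)$ for every
cube $Q$, and Theorem~\ref{th.smooth}(i) gives the interval. A vertical line
in the plane becomes a graph when the coordinates are exchanged.
\end{pf}

\begin{pf}[ of Theorem~\ref{th.rough}]
We move the graph away from all simple points by small bumps. Let
$\beta=1/(2\alpha+2)$. Let $r_1$ be a large multiple of $2\alpha+2$, and put
$r_{j+1}=(2\alpha+2)2^{r_j}$ and $m_j=2\beta r_j$. Fix a computable $C^\infty$
function $\varphi\ge0$, supported in $[-1,1]$, with
$\sum_{i\in\Z}\varphi(x-i)=1$.

Let $E_j$ be the set of integer pairs $(u,v)$ with $0\le u\le2^{r_j}$ and
complexity less than $\beta r_j$. It has fewer than $2^{\beta r_j}$ elements.
Let $I_j$ be the set of integers within distance $2$ of $2^{m_j-r_j}u$ for
some $(u,v)\in E_j$, and put
\[
\psi_j(x)=\sum_{i\in I_j}\varphi(2^{m_j}x-i).
\]
Then $0\le\psi_j\le1$, and $\psi_j(x)=1$ whenever $x\uh r_j=u$ for some
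$(u,v)\in E_j$.

Define $F_0=0$ and $F_j=F_{j-1}+e_j2^{-r_j}\psi_j$, where the integer
$0\le e_j<7\cdot2^{\beta r_j}$ is chosen such that
\begin{equation}\label{eq.avoid}
\big|2^{r_j}F_{j-1}(u2^{-r_j})+e_j-v\big|>3\qquad\text{for all }(u,v)\in E_j .
\end{equation}
This is possible because each pair excludes at most seven values. The
$C^\alpha$ norm of $F_j-F_{j-1}$ is
$O(2^{(\beta-1)r_j+\alpha m_j})=O(2^{-\beta r_j})$. So $F=\lim F_j$ is
$C^\alpha$. For large $r_1$ every $F_j$ is $1$-Lipschitz, and
$|F-F_j|\le2^{-r_j}$. We use the notation $c_r$ for this $F$.

{\em Lower bound.} Suppose that $x\uh r_j=u$ and $(u,v)\in E_j$. Then
$2^{r_j}F(x)$ is within $2$ of $2^{r_j}F_{j-1}(u2^{-r_j})+e_j$. By
\eqref{eq.avoid}, $F(x)\uh r_j\ne v$. Hence $c_{r_j}(x)\ge\beta r_j$ for all
$x$ and $j$.

{\em Upper bound.} Given a large $r$, choose $j$ with $m_j\le r<m_{j+1}$.
Since $1-\beta\ge2\beta$, we have $|F-F_j|=O(2^{-r})$. The function $F_{j-1}$
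is determined by the $I_i$ and $e_i$ with $i<j$, and these take
$O(\sqrt{r_j})=o(r)$ bits. If $\psi_j(x)=0$, it suffices to add $x\uh r$, so
$c_r(x)\le r+o(r)$.

Otherwise $x$ is within $O(2^{-m_j})$ of $u2^{-r_j}$ for some $(u,v)\in E_j$.
Then $x\uh r$ takes only $\beta r_j+r-m_j+O(\log r)$ bits. We add
$\beta r_j+O(1)$ bits for $e_j$, and $O(1)$ bits to tell which integers near
$2^{m_j}x$ belong to $I_j$. With $O(1)$ more bits this determines
$F(x)\uh r$. As $m_j=2\beta r_j$, again $c_r(x)\le r+o(r)$. Thus
$\beta\le\Dim(x,F(x))\le1$ for every $x\in[0,1]$.
\end{pf}

\end{document}
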